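\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\diff}{\mathrm d}
\newcommand{\av}{\mathrm{av}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title[Zoll-rigidity at finitely many speeds]{Zoll magnetic systems on surfaces:\\ rigidity at finitely many speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asselle and Benedetti proved that, if a non-zero magnetic field on a closed, oriented surface is Zoll along a sequence of speeds tending to zero, then the field and the curvature are constant. We replace the sequence by finitely many speeds. First, four small speeds in generic ratio are enough (three on the sphere and on the torus), with a threshold that is uniform on $C^k$-bounded families. Second, one small speed is enough if the closed orbits have equal length. On the sphere and on the torus, the second result holds at an arbitrary speed, for every metric and every non-zero field that does not change sign.
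\end{abstract}

\maketitle

\section{Introduction}
Throughout, $M$ is a closed, connected, oriented surface. A \textit{magnetic system} $(g,b)$ consists of a smooth metric $g$, with Gaussian curvature $K$ and area form $\mu$, and of a smooth function $b:M\to\R$. The unit-speed curves with geodesic curvature $b$ are called $(g,b)$-\textit{geodesics}, and their velocities define a flow on the unit tangent bundle $\pi:SM\to M$. The system is \textit{Zoll} if the flow lines are the orbits of a free circle action. A charged particle of speed $r$ travels along $(g,r^{-1}b)$-geodesics, so we call $(g,b)$ \textit{Zoll at speed $r$} if $(g,r^{-1}b)$ is Zoll.

The basic examples are the \textit{homogeneous} systems, for which $K$ and $b$ are constant. They are Zoll whenever $b^2+r^2K>0$. A family of systems with $b\not\equiv0$ is \textit{Zoll-rigid} at a set $R\subset(0,\infty)$ if each member which is Zoll at all speeds in $R$ is homogeneous. Our starting point is the rigidity theorem of Asselle and Benedetti \cite{AB}: the family of all systems with $b\not\equiv0$ is Zoll-rigid at every set accumulating to zero. Earlier results of this type are due to Asselle and Lange \cite{AL} and, for surfaces of revolution, to Kudryavtseva and Podlipaev \cite{KP}. Benedetti, Bimmermann and Sanjay \cite{BBS} obtained a version in higher dimensions.

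All these statements involve infinitely many speeds. At a single speed there are many non-homogeneous Zoll systems arbitrarily close to the homogeneous ones. They were constructed on the torus in \cite{AB0,ABB} and in every genus by Bohr and Paternain \cite{BP}. In this paper we prove rigidity in two situations where only finitely many speeds are available.

\subsection{Rigidity I: three or four speeds}
\mbox{}\medskip

Fix a reference metric $g_*$ on $M$. For an integer $k$ and $\Lambda>0$, let
\[
\BB_k(\Lambda):=\big\{(g,b)\ \big|\ \|g\|_{C^k}+\|b\|_{C^k}\le\Lambda,\ \ g\ge\Lambda^{-1}g_*,\ \ \max|b|\ge\Lambda^{-1}\big\}.
\]
For each $k$, these families exhaust the systems with $b\not\equiv0$. The proof in \cite{AB} shows that a non-homogeneous system has no Zoll speed below some threshold, but the threshold depends on how far the system is from being homogeneous. For flat tori, Asselle and Lange asked whether it can be made uniform after a normalization \cite[Remark 3.2]{AL}. On $\BB_k(\Lambda)$ this fails for one speed, see Remark \ref{r:sharp}. We show that it holds for a few speeds. Put $d:=3$ if $M$ is $S^2$ or $\T^2$, and $d:=4$ otherwise.

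\begin{thm}\label{t:finite}
There is an absolute constant $k$ such that almost every $(r_1,\dots,r_d)\in(0,\infty)^d$ has the following property. For every $\Lambda$ there exists $\epsilon_0>0$ such that $\BB_k(\Lambda)$ is Zoll-rigid at $\{\epsilon r_1,\dots,\epsilon r_d\}$ for every $\epsilon\in(0,\epsilon_0)$.
\end{thm}

With no condition on their ratio, two speeds already give homogeneity to every order.

\begin{thm}\label{t:two}
For every $n$ there is $k$, and for every $\Lambda$ there is then $C>0$, with the following property. If $(g,b)\in\BB_k(\Lambda)$ is Zoll at two distinct speeds in $(0,\epsilon]$, then
\[
\|\diff b\|_{C^0}+\|\diff K\|_{C^0}\le C\epsilon^n .
\]
\end{thm}

Letting $\epsilon\to0$ for a fixed system, we recover the theorem of \cite{AB}.

\begin{rem}\label{r:sharp}
Let $R_*$ be the set of positive zeros of the Bessel function $J_1$. For every integer $j\ge1$ and $a\in(0,1)$, there is a function on a flat torus, with frequency $j$ and amplitude of order $a$, which is Zoll at all speeds in $j^{-1}R_*$ \cite[Section 6]{AB}. For $a=j^{-k}$ these systems lie in one family $\BB_k(\Lambda)$. Hence the conclusion of Theorem \ref{t:finite} fails on $\T^2$ for all tuples proportional to a tuple in $R_*$. Such tuples are dense, however many speeds are used. The same examples show that $k$ must grow with $n$ in Theorem \ref{t:two}.
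\end{rem}

Theorem \ref{t:two} follows by comparing the drift of the orbits at the two speeds. It reduces Theorem \ref{t:finite} to a problem near a homogeneous system. There the linearized Zoll condition involves averages over circles and discs, as in the two-radius theorems of Delsarte \cite{Del} and of Berenstein and Zalcman \cite{BZ}. Theorem \ref{t:finite} is a nonlinear counterpart of those results. The main point is to control the small divisors uniformly in the curvature of the model.

\subsection{Rigidity II: one speed}
\mbox{}\medskip

We call a Zoll system \textit{isochronous} if its prime closed $(g,b)$-geodesics all have the same length. The length of an orbit is the derivative of its action with respect to the speed, so this condition is the infinitesimal form of being Zoll at two speeds. It holds automatically for Zoll metrics, of which there is an infinite-dimensional family on $S^2$. A magnetic field changes the picture, and no smallness assumption is needed to see this.

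\begin{thm}\label{t:one}
Let $(g,b)$ be an isochronous Zoll system with $b\not\equiv0$. Then $(g,b)$ is homogeneous in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ is $S^2$ or $\T^2$, and $b\ge0$;
\item[(b)] $M$ has genus at least two, $b>0$, and either $K\le0$ or $\max b\le\frac43\min b$.
\end{enumerate}
\end{thm}

For strong fields, the conditions in (a) and (b) can be removed.

\begin{cor}\label{c:one}
There is an absolute constant $k$ such that for every $\Lambda$ there exists $\epsilon_0>0$ with the following property. If $(g,b)\in\BB_k(\Lambda)$ and $(g,\epsilon^{-1}b)$ is an isochronous Zoll system for one $\epsilon\in(0,\epsilon_0)$, then $(g,b)$ is homogeneous.
\end{cor}

To prove (a), we collapse the boundary of the twistor space of Bohr and Paternain \cite{BP} along the flow, as LeBrun and Mason \cite{LM} did for Zoll metrics. The result is a compact complex surface, which provides fibrewise meromorphic first integrals. Equality of the lengths forces these integrals to have degree one in the velocity, so they come from Killing fields. The scheme is analogous to Matsushima's theorem on K\"ahler--Einstein metrics. For (b), we attach a convex plane curve to each orbit and apply the affine isoperimetric inequality.

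\begin{rem}
We do not know whether Theorem \ref{t:one} holds for all $b\not\equiv0$ on all surfaces. We also do not know whether $d$ is optimal in Theorem \ref{t:finite}, or whether some finite set is rigid without any bound on the system.
\end{rem}

\subsection*{Structure of the paper.}
\mbox{}\medskip

Section \ref{s:pre} collects some properties of Zoll flows. Theorem \ref{t:two} is proved in Section \ref{s:two} and Theorem \ref{t:finite} in Section \ref{s:finite}. Sections \ref{s:a} and \ref{s:b} contain the proofs of the two parts of Theorem \ref{t:one}, followed by that of Corollary \ref{c:one}.

\section{Preliminaries on Zoll systems}\label{s:pre}

Let $X$ be the geodesic vector field on $SM$, let $V$ generate the fibrewise rotations, and put $H:=[V,X]$. If $(\alpha,\beta,\psi)$ is the coframe dual to $(X,H,V)$, then $\pi^*\mu=\alpha\wedge\beta$ and
\[
[V,H]=-X,\quad [X,H]=KV,\quad \diff\alpha=\psi\wedge\beta,\quad\diff\psi=-K\alpha\wedge\beta .
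\]
The magnetic flow is generated by $F:=X+bV$. All these vector fields preserve $\vol:=\alpha\wedge\beta\wedge\psi$, and
\[
\Omega:=\diff\alpha-b\,\alpha\wedge\beta=-\iota_F\vol .
\]
If $Ff=0$, the commutation relations show that $y=Vf$ satisfies $Fy=-Hf$. Along each orbit it solves the Jacobi equation
\begin{equation}\label{e:jac}
\ddot y+\KK y=0,\qquad \KK:=K-Hb+b^2 .
\end{equation}

Suppose now that $(g,b)$ is Zoll. The orbits are the fibres of a circle bundle $\Pi:SM\to P$, and $\Omega=\Pi^*\sigma$ for an area form $\sigma$ on $P$. Write $b_\av$ and $K_\av$ for the averages of $b$ and $K$. We use the following facts from \cite[Proposition 1.3]{BK}: $P$ is diffeomorphic to $M$; the Euler number of $\Pi$ is $\pm\chi(M)$; up to orientation, the orbits are freely homotopic to the fibres of $\pi$; and $b_\av^2+K_\av>0$.

\begin{lem}\label{l:gauss}
The map $G:v\mapsto[\diff_v\Pi\cdot V]$ is a diffeomorphism from $SM$ onto the bundle of oriented directions of $P$. Every non-zero solution of \eqref{e:jac} is periodic and has exactly two zeros in each prime period of the orbit.
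\end{lem}
\begin{proof}
Let $f=(f^1,f^2)$ be local coordinates on $P$, regarded as first integrals. Along an orbit, $Y=Vf$ and $\dot Y=-Hf$ are linearly independent. Thus the components of $Y$ form a basis of solutions of \eqref{e:jac}, and $Y$ turns monotonically. So $G$ is a covering, of some degree $m\ge1$ on each fibre, and we must prove that $m=1$.

Comparing Euler numbers gives $m|\chi(M)|=|\chi(P)|$, which settles the case $M\ne\T^2$. On the torus, take flat coordinates $(x_1,x_2)$ on $P$ and let $\vartheta$ be the angle of $G$. The maps $\Pi$ and $\pi$ have the same kernel on $\pi_1(SM)$. After passing to the cover of $M$ with group $m\,\pi_1(M)$, we can therefore write $\vartheta=m\vartheta'$ with $\vartheta'$ circle-valued. Then $(x_1,x_2,\vartheta')$ identifies $SM$ with $\T^3$, and the plane field spanned by $F$ and $V$ with
\[
\xi_m=\ker\big(\sin(m\vartheta')\diff x_1-\cos(m\vartheta')\diff x_2\big).
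\]
This plane field is also spanned by $X$ and $V$, so it is diffeomorphic to $\xi_1$. The contact structures $\xi_m$, $m\geq1$, are pairwise non-diffeomorphic by the theorem of Giroux and Kanda \cite{Gir,Kan}. Hence $m=1$.
\end{proof}

\begin{lem}\label{l:iso}
Let $(g,b)$ be isochronous, with common length $L$.
\begin{enumerate}
\item[(i)] Every solution of \eqref{e:jac} satisfies $\int_0^Lby\,\diff t=0$.
\item[(ii)] If $M\neq\T^2$, then $(2\pi/L)^2=b_\av^2+K_\av$.
\end{enumerate}
\end{lem}
\begin{proof}
If $Z$ is the variation field of a family of orbits, the derivative of the length is $\int\diff\alpha(Z,F)\,\diff t=-\int b\,\beta(Z)\,\diff t$. Moreover $\beta(Z)=\Omega(V,Z)=\sigma(\diff\Pi\cdot V,\diff\Pi\cdot Z)$. Since $\diff\Pi\cdot Z$ is an arbitrary tangent vector to $P$, the function $\beta(Z)$ is an arbitrary solution of \eqref{e:jac}. This gives (i).

For (ii), put $c=b_\av/K_\av$ and choose a one-form $\theta$ on $M$ with $\diff\theta=(cK-b)\mu$. Then $\lambda=\alpha+c\psi+\pi^*\theta$ is a primitive of $\Omega$, so it has the same integral $A$ over all orbits. Averaging $\lambda(F)$ over $SM$ gives $A=L(1+cb_\av)$. The average of $\lambda/A$ under the flow is a connection form for $\Pi$, so $P$ has area $|A\chi(M)|$. Therefore $2\pi\,\mathrm{area}(M)=L|A\chi(M)|$, and (ii) follows from the Gauss--Bonnet theorem.
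\end{proof}

\section{The drift at two small speeds}\label{s:two}

Let $(g,b)\in\BB_k(\Lambda)$. Changing the sign of $b$ only reverses the orbits, so we assume $\max b\ge\Lambda^{-1}$ and set $U:=\{b>(2\Lambda)^{-1}\}$. We fix $n\ge5$ and take $k$ large in terms of $n$. The constants $C$ and $\epsilon_1$ below are uniform on $\BB_k(\Lambda)$. We write
\[
N_j:=\|\diff b\|_{C^j}+\|\diff K\|_{C^j}.
\]

Given $x\in U$ and $v\in S_xM$, take oriented normal coordinates $z\in\C$ at $x$ in which $v=1$. Magnify the $(g,\epsilon^{-1}b)$-geodesic with initial velocity $v$ by the factor $\epsilon^{-1}$. The result is a magnetic geodesic for the metric with coefficients $g_{ij}(\epsilon z)$ and the function $b(\epsilon z)$. This equation makes sense at $\epsilon=0$, where the solution is a circle of radius $\rho=1/b(x)$. For $\epsilon\in[0,\epsilon_1]$, let $D(\epsilon)\in\C$ be the position of the magnified curve when the argument of its velocity has increased by $2\pi$. By the implicit function theorem, $D$ is bounded in $C^{n+5}([0,\epsilon_1])$, uniformly in $v$. We have $D(0)=0$, and we denote by $D_j$ the Taylor coefficients of $D$ at $0$.

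\begin{lem}\label{l:close}
If $\epsilon_1$ is small and $(g,b)$ is Zoll at a speed $\epsilon\le\epsilon_1$, then the magnified curve has prime period $2\pi\rho+O(\epsilon)$, and $D(\epsilon)=0$.
\end{lem}
\begin{proof}
For bounded times, the coefficient of the magnified Jacobi equation is $\rho^{-2}+O(\epsilon)$. A non-zero solution vanishing at time $0$ has its second positive zero at $2\pi\rho+O(\epsilon)$. By Lemma \ref{l:gauss}, this is the period. During this time the argument of the velocity increases by $2\pi+O(\epsilon)$, and hence by exactly $2\pi$.
\end{proof}

The leading terms in the next lemma are the drifts found by Arnold \cite{Arn}, see also \cite[Theorem 1.1]{AB}.

\begin{lem}\label{l:taylor}
We have $|D_j|\le CN_j$ for $j\le n+3$. Moreover,
\[
|D_1|=\pi\rho^3|\diff_xb|,\qquad |D_2|+\Big||D_3|-\frac\pi4\rho^4|\diff_xK|\Big|\le C\|\diff b\|_{C^2}.
\]
\end{lem}
\begin{proof}
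In normal coordinates, the $j$-jet of $g$ is a polynomial in the $(j-2)$-jet of $K$. So $D_j$ is a smooth function of the $j$-jet of $b$ and the $(j-2)$-jet of $K$ at $x$. It vanishes if both are jets of constants, because small circles in a space form are closed. This proves the bounds on $D_j$ and on $D_2$. It also shows that it is enough to compute $D_3$ for constant $b$.

Consider a plane curve whose Euclidean curvature is $\rho^{-1}+\delta(\theta)$ when its direction is $e^{i\theta}$. Its displacement after one turn is
\begin{equation}\label{e:disp}
\int_0^{2\pi}\frac{e^{i\theta}\,\diff\theta}{\rho^{-1}+\delta(\theta)}=-\rho^2\int_0^{2\pi}e^{i\theta}\delta(\theta)\,\diff\theta+O(\|\delta\|_{C^0}^2).
\end{equation}
The unperturbed circle is $z=z_0+\rho\,\mathbf n$, with outer normal $\mathbf n=-ie^{i\theta}$. Since $\delta=\epsilon\,\diff_xb(z)+O(\epsilon^2)$, we get the value of $|D_1|$.

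If $b$ is constant, the magnified equation has no term of order $\epsilon$, so $D_3$ does not depend on $K(x)$. We may thus compute it for the metric $e^{2\phi}|\diff z|^2$ with $\phi=-\frac18|z|^2\diff_xK(z)$. These coordinates differ from normal ones by $O(|z|^4)$, which does not affect the leading term of $D$. Now $\delta=\epsilon^3(\rho^{-1}\phi-\partial_{\mathbf n}\phi)+O(\epsilon^4)$. The first harmonic of $\theta\mapsto\phi(z_0+s\mathbf n)$ is $-\frac18s^3\diff_xK(\mathbf n)$ plus a term linear in $s$. Hence the first harmonic of $\delta$ is $\frac14\epsilon^3\rho^2\diff_xK(\mathbf n)+O(\epsilon^4)$, and \eqref{e:disp} gives $|D_3|=\frac\pi4\rho^4|\diff_xK|$.
\end{proof}

\begin{lem}\label{l:osc}
If $\epsilon_1$ is small and $(g,b)$ is Zoll at a speed $\epsilon\le\epsilon_1$, then $U=M$ and $\max b-\min b\le C\epsilon$.
\end{lem}
\begin{proof}
From $D(\epsilon)=0$ we get $|D_1|\le C\epsilon$, that is, $|\diff b|\le C\epsilon$ on $U$. Along a minimizing geodesic issuing from a maximum point of $b$, we therefore have $b\ge\max b-C\epsilon$ as long as we stay in $U$. For small $\epsilon$, such a geodesic never leaves $U$.
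\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
We may assume that the two speeds are $\epsilon'<\epsilon\le\epsilon_1$, so that $U=M$. Put $N:=N_{n+3}+\epsilon^n$. By Lemma \ref{l:taylor}, on $[0,\epsilon]$ we have
\[
t^{-1}D(t)=D_1+D_2t+D_3t^2+E(t),\qquad |E|\le C\epsilon^3N,\quad|E'|\le C\epsilon^2N .
\]
The left-hand side vanishes at $\epsilon$ and at $\epsilon'$. Taking the difference quotient, we find
\begin{equation}\label{e:dq}
|D_2+(\epsilon+\epsilon')D_3|\le C\epsilon^2N .
\end{equation}
Thus $|D_2|\le C\epsilon N$, and then $D(\epsilon)=0$ gives $|D_1|\le C\epsilon^2N$. As $x$ is arbitrary, $\|\diff b\|_{C^0}\le C\epsilon^2N$. By interpolation,
\[
\|\diff b\|_{C^2}\le C\|\diff b\|_{C^0}^{3/4}\|\diff b\|_{C^8}^{1/4}\le C\epsilon^{3/2}N .
\]
Lemma \ref{l:taylor} now improves the bound on $D_2$ to $C\epsilon^{3/2}N$. Hence \eqref{e:dq} yields $|D_3|\le C\epsilon^{1/2}N$, and the same bound holds for $|\diff_xK|$. Altogether,
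\[
N_0\le C\epsilon^{1/2}(N_{n+3}+\epsilon^n).
\]
For large $k$ we have $N_{2n(n+3)}\le C$, so that $N_{n+3}\le CN_0^{1-1/(2n)}$ by interpolation. Whichever term on the right dominates, we conclude that $N_0\le C\epsilon^n$.
\end{proof}

\section{Zoll-rigidity at generic finite sets}\label{s:finite}

We start with the linear problem. For $\kappa\in\R$, let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$, and let $\cs:=\sn'$. On a surface of constant curvature $\kappa$, a circle of radius $\rho$ has geodesic curvature $1/r$, where $r=\sn(\rho)/\cs(\rho)$. For $\nu\ge0$, let $\Phi$ be the regular solution of
\begin{equation}\label{e:Phi}
\Phi''+\frac{\cs}{\sn}\Phi'+\nu\Phi=0,\qquad\Phi(0)=1 .
\end{equation}
If $\Delta f=-\nu f$, the mean of $f$ over the circle of radius $\rho$ around $x$ is $\Phi(\rho)f(x)$. Define
\[
p(\rho):=\frac1{\sn(\rho)}\int_0^\rho\sn\cdot\,\Phi,\qquad q(\rho):=-\frac1{\sn(\rho)\cs(\rho)}\int_0^\rho\sn^2\!\cdot\, p .
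\]
Then $\Phi'=-\nu p$. Differentiating $\sn^2\Phi-2\sn\cs p$ gives the first of the following identities, and the other two follow:
\begin{equation}\label{e:pq}
r\Phi=2p+(\nu-2\kappa)q,\qquad p'=\Phi-\frac pr=\frac{p+(\nu-2\kappa)q}{r},\qquad q'=-rp+\Big(\kappa r-\frac1r\Big)q .
\end{equation}
For $|\kappa|r^2<1$, we regard $m:=(p,q)$ as a smooth function of $(r,\kappa,\nu)$. If $d=4$, we call every pair $(\kappa,\nu)$ with $\nu\ge0$ \textit{admissible}. If $d=3$, we require in addition that $\kappa=0$ or that $\nu=l(l+1)\kappa$ for an integer $l\ge1$.

\begin{lem}\label{l:dioph}
For almost every $(r_1,\dots,r_d)$ there are $\gamma,\kappa_0>0$ such that
\[
\max_i|e\cdot m(r_i,\kappa,\nu)|\ge\gamma(1+\nu)^{-40}|e|
\]
for all $e\in\R^2$ and all admissible $(\kappa,\nu)$ with $|\kappa|\le\kappa_0$.
\end{lem}
\begin{proof}
It suffices to consider speeds in a compact interval $I\subset(0,\infty)$. All constants will depend only on $I$. We claim that, for some $\kappa_0>0$,
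\begin{equation}\label{e:mb}
|m|+|\partial_rm|\le C,\qquad|\partial_r^2m|+|\partial_\kappa m|+|\partial_\nu m|\le Cj,\qquad|\det(m,\partial_rm)|\ge cj^{-2}
\end{equation}
whenever $r\in I$, $|\kappa|\le\kappa_0$ and $\nu\in[j-1,j]$ for an integer $j\ge1$.

The energy $\mathcal E=\Phi^2+\nu p^2$ satisfies $\mathcal E'=-2\nu p^2\cs/\sn$. Hence $\mathcal E\le1$, and $\sn^2\mathcal E$ is non-decreasing. In particular $|\Phi|\le1$ and $|p|\le\rho$. The functions $y=\partial_\nu\Phi$ and $y=\partial_\kappa\Phi$ solve \eqref{e:Phi} with zero initial data and a right-hand side of size $O(j)$. Differentiating $(y')^2+\nu y^2$ shows that $|y'|$, and hence $|y|$, is $O(j)$. Together with \eqref{e:pq}, this proves the upper bounds in \eqref{e:mb}.

For the lower bound, consider
\[
w:=r(p'q-q'p)=r^2p^2+(2-\kappa r^2)pq+(\nu-2\kappa)q^2 .
\]
If $\nu\ge\nu_0$ with $\nu_0$ large, then $w\ge c(p^2+\nu q^2)\ge c\,\mathcal E/\nu$ by \eqref{e:pq}. At $\rho=\nu^{-1/2}$ we have $\Phi\ge1-\nu\rho^2/2=1/2$. The monotonicity of $\sn^2\mathcal E$ then gives $\mathcal E\ge c/\nu$ for $r\in I$, so $w\ge c\nu^{-2}$. If $\kappa=0$, then \eqref{e:pq} gives $w'=2rp^2$, so $w>0$ for all $r>0$ and $\nu\geq0$. (This is Tur\'an's inequality $J_1^2>J_0J_2$.) By compactness, $w\ge c$ for $\nu\le\nu_0$ and $|\kappa|$ small. The claim follows.

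For a unit vector $e$, the function $f=e\cdot m$ of $r$ satisfies $|f|+|f'|\ge cj^{-2}$. By \eqref{e:mb}, we can split $I$ into $O(j^3)$ intervals, on each of which one of $|f|$ and $|f'|$ stays above $cj^{-2}/4$. Thus $\{|f|\le\delta\}$ has measure at most $Cj^5\delta$ for every $\delta>0$.

For $\delta<1$, let $B_j\subset I^d$ be the set of tuples such that $\max_i|e\cdot m(r_i,\kappa,\nu)|\le\delta$ for some unit vector $e$ and some admissible pair with $|\kappa|\le\kappa_0$ and $\nu\in[j-1,j]$. At the cost of replacing $\delta$ by $C\delta$, we may take $(e,\kappa,\nu)$ in a net of mesh $s=\delta/j$. If $d=4$, the net has $O(s^{-3})$ points, so $|B_j|\le Cj^{23}\delta$. If $d=3$, the admissible pairs lie in the strip $|\kappa|\le s$ or on one of $O((j/s)^{1/2})$ segments of bounded length. The net then has $O(j^{1/2}s^{-5/2})$ points, so $|B_j|\le Cj^{18}\delta^{1/2}$. With $\delta=\gamma j^{-40}$ we get $\sum_j|B_j|\le C\gamma^{1/2}$ in both cases. Letting $\gamma\to0$ proves the lemma.
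\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
Fix distinct $r_1,\dots,r_d$ as in Lemma \ref{l:dioph}. If the statement fails, there are a sequence $\epsilon\to0$ and non-homogeneous systems $(g,b)\in\BB_k(\Lambda)$ which are Zoll at the speeds $\epsilon r_i$. We omit the index of the sequence. By Lemma \ref{l:osc}, we may assume $b>(2\Lambda)^{-1}$. If $k$ is a large absolute constant, Theorem \ref{t:two} with $n=6$ and interpolation give
\begin{equation}\label{e:N90}
N_{90}\le C\epsilon^3 .
\end{equation}

\textit{Step 1: the homogeneous model.} Along a subsequence, $g$ converges in $C^{k-1}$ to a metric of constant curvature. Since uniformization depends continuously on the metric, we can write
\[
g=(1+u_1)^2h,\qquad b\mu=b_0(1+u_2)\mu_h,
\]
where $h$ has constant curvature $K_h$, $b_0$ is a positive constant, and $u_1\to0$ in $C^{90}$. On $S^2$, pulling $h$ back by M\"obius transformations changes $u_1$, to first order, by an arbitrary first eigenfunction. By the implicit function theorem, we can therefore make $u_1$ orthogonal to the first eigenspace of $h$. In every genus, we then choose the scale of $h$ and the constant $b_0$ so that $u=(u_1,u_2)$ has zero mean.

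All norms will refer to $h$. The metrics $h$ converge, so $|\lambda-2K_h|\ge c>0$ for every eigenvalue $\lambda$ of $-\Delta_h$ that occurs in $u_1$. From
\[
K=(1+u_1)^{-2}\big(K_h-\Delta_h\log(1+u_1)\big),
\]
whose linear part is $-(\Delta_h+2K_h)u_1$, we get $\|u_1\|_{H^{86}}\le CN_{90}+C\|u_1\|_{H^{86}}^2$. Since $1+u_2=(1+u_1)^2b/b_0$, it follows from \eqref{e:N90} that
\begin{equation}\label{e:usmall}
\|u\|_{H^{86}}\le C\epsilon^3 .
\end{equation}

\textit{Step 2: the linearized Zoll condition.} Put $\ell=\epsilon/b_0$, $\hat g=\ell^{-2}g$ and $\hat h=\ell^{-2}h$. The system $(\hat g,b/b_0)$ is Zoll at each speed $r=r_i$. The curvature $\kappa=\ell^2K_h$ of $\hat h$ tends to zero, and its injectivity radius tends to infinity. Let $B_x$ be the $\hat h$-disc around $x$ whose boundary has geodesic curvature $1/r$, and set
\[
\mathcal L_ru(x):=r\int_{\partial B_x}u_1\,\diff s_{\hat h}-\int_{B_x}u_2\,\mu_{\hat h}.
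\]
Let $\delta=\|u\|_{C^1}$, which also bounds the $C^1$-norm with respect to $\hat h$. An orbit $c$ which starts positively tangent to $\partial B_x$ stays $O(\delta)$-close to it in $C^1$ for bounded times. By Lemma \ref{l:close}, it closes after one turn. So $c$ is a normal graph over $\partial B_x$ with $C^1$-norm $O(\delta)$. The orbits are critical points of the action
\[
\mathcal A_u(c)=r\int_c(1+u_1)\,\diff s_{\hat h}-\int_{\mathrm{int}(c)}(1+u_2)\,\mu_{\hat h}.
\]
They form a connected smooth family, so they all have the same action. As $\partial B_x$ is critical for $\mathcal A_0$,
\[
\mathcal A_u(c)=\mathcal A_0(\partial B_x)+\mathcal L_ru(x)+O(\delta^2),
\]
uniformly in $x$ and $\epsilon$. The first term on the right does not depend on $x$, and $\mathcal L_ru$ has zero mean. Therefore
\begin{equation}\label{e:quad}
\|\mathcal L_{r_i}u\|_{C^0}\le C\|u\|_{C^1}^2,\qquad i=1,\dots,d.
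\end{equation}

\textit{Step 3: conclusion.} Expand $u$ in a real orthonormal basis of eigenfunctions of $-\Delta_h$. Let $(a_1,a_2)$ be the coefficients of an eigenfunction with eigenvalue $\lambda>0$, and put $\nu=\ell^2\lambda\le\lambda$. The pair $(\kappa,\nu)$ is admissible. By \eqref{e:pq}, the corresponding coefficient of $\mathcal L_ru$ is
\[
2\pi\sn(\rho)\,(r\Phi a_1-pa_2)=2\pi\sn(\rho)\;e\cdot m(r,\kappa,\nu),\qquad e=\big(2a_1-a_2,\,(\nu-2\kappa)a_1\big).
\]
By Step 1, $|e|\ge c\epsilon^2|(a_1,a_2)|$. Lemma \ref{l:dioph}, estimate \eqref{e:quad}, the Sobolev embedding and interpolation now give
\[
\epsilon^2\|u\|_{H^{-80}}\le C\sum_i\|\mathcal L_{r_i}u\|_{L^2}\le C\|u\|_{H^3}^2\le C\|u\|_{H^{-80}}\|u\|_{H^{86}}.
\]
By \eqref{e:usmall}, $u=0$ for small $\epsilon$. Then $(g,b)$ is homogeneous, which is a contradiction.
\end{proof}

\section{Isochronous systems on the sphere and on the torus}\label{s:a}

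We expand complex functions on $SM$ as $f=\sum_jf_j$ with $Vf_j=ijf_j$. The operators $\eta_\pm=\frac12(X\mp iH)$ of Guillemin and Kazhdan \cite{GK} shift the degree $j$ by $\pm1$. The equation $Ff=0$ reads
\begin{equation}\label{e:modes}
\eta_+f_{j-1}+\eta_-f_{j+1}+ijb\,f_j=0\qquad\text{for all }j .
\end{equation}

We recall the twistor space of \cite{BP}. In isothermal coordinates $g=e^{2\phi}|\diff z|^2$, the function $\zeta=e^\phi\,\diff z(v)$ is a fibre coordinate on the closed unit disc bundle $DM$. Consider the vector field
\[
\Xi=e^{-\phi}\big(\partial_{\bar z}+\zeta^2\partial_z+(\phi_{\bar z}-\zeta^2\phi_z)\,\zeta\partial_\zeta\big)+ib\,\zeta^2\partial_\zeta .
\]
Its coefficients are holomorphic in $\zeta$, and on $SM$ it equals $\zeta F$ modulo $\partial_{\bar\zeta}$. Hence the span of $\Xi$ and $\partial_{\bar\zeta}$ is involutive and independent of the coordinates. The determinant of $(\Xi,\bar\Xi,\partial_\zeta,\partial_{\bar\zeta})$ is a non-vanishing multiple of $1-|\zeta|^4$. So this span is the $(0,1)$-bundle of a complex structure $J$ on the interior of $DM$. The fibres and the zero section $Q\cong M$ are complex curves, and the normal bundle of $Q$ has degree $\chi(M)$.

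For a Zoll system, let $W\supset P$ be the space obtained from $DM$ by collapsing each orbit in $SM$ to a point. The next lemma adapts the construction of LeBrun and Mason \cite{LM}.

\begin{lem}\label{l:W}
The structure $J$ extends to make $W$ a compact complex surface, and the quotient map $DM\to W$ is smooth. The map $\pi_1(Q)\to\pi_1(W)$ is an isomorphism.
\end{lem}
\begin{proof}
Parametrize a collar of $SM$ by $(v,t)\mapsto e^{-t}v$ with $t\ge0$. We call a function \textit{flat} if it vanishes to infinite order at $t=0$. Let $f:O\to\R^2$ be a chart of $P$. By Borel's lemma, there is a smooth $\C^2$-valued extension $\tilde f$ of $f\circ\Pi$ with Taylor series $\sum_n(it)^nV^n(f\circ\Pi)/n!$. Then $\partial_{\bar\zeta}\tilde f$ is flat. The function $\Xi\tilde f$ vanishes at $t=0$, and $\partial_{\bar\zeta}\Xi\tilde f=\Xi\partial_{\bar\zeta}\tilde f$ is flat. Hence $\Xi\tilde f$ is flat too. Since $tJ$ is smooth up to the boundary, $\diff\tilde f\circ J-i\,\diff\tilde f$ is flat.

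We have $\operatorname{Im}\tilde f=t\,V(f\circ\Pi)+O(t^2)$. Therefore
\[
\big(\operatorname{Re}\tilde f,\ \operatorname{Im}\tilde f/|\operatorname{Im}\tilde f|,\ |\operatorname{Im}\tilde f|\big)
\]
is a smooth map into $\R^2\times S^1\times[0,\infty)$. By Lemma \ref{l:gauss}, it restricts at $t=0$ to a diffeomorphism onto $f(O)\times S^1\times\{0\}$. After shrinking $O$, it is a diffeomorphism between neighbourhoods of these boundaries. So $\tilde f$ induces a homeomorphism from a neighbourhood of $O$ in $W$ onto an open subset of $\C^2$. This is a diffeomorphism away from $P$, and each derivative of its inverse grows at most like a power of $1/t$.

It follows that the push-forward of $J$ differs from the standard structure of $\C^2$ by a tensor vanishing to infinite order along $\R^2$. It thus extends smoothly across $\R^2$, and the extension is integrable by continuity. The Newlander--Nirenberg theorem provides holomorphic charts. The transition maps are continuous, and holomorphic away from a submanifold of real codimension two, so they are holomorphic.

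The last assertion follows from van Kampen's theorem, because the orbits project to contractible loops in $M$.
\end{proof}

On a compact complex surface with even first Betti number, holomorphic one-forms are closed, and both $h^{1,0}$ and $h^{0,1}$ equal half of that Betti number \cite[Section IV.2]{BHPV}.

From now on, $(g,b)$ is as in Theorem \ref{t:one}(a). We write $\langle f,f'\rangle=\int_{SM} f\,\overline{f'}\,\vol$ and
\[
f^-(v):=f(-v),\qquad t_j:=j\int_{SM}b\,|f_j|^2\,\vol .
\]
The map $v\mapsto-v$ reverses $X$ and preserves $V$. Consequently,
\begin{equation}\label{e:flip}
Ff=0\quad\Longrightarrow\quad Ff^-=2b\,Vf^- .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:one} for $M=S^2$]
The surface $W$ is simply connected, so $H^1(W,\mathcal O)=0$. The normal bundle $\mathcal N$ of $Q$ has degree two, so its space of holomorphic sections has dimension three. By the sequence $0\to\mathcal O\to\mathcal O(Q)\to\mathcal N\to0$, each section is the polar part of a meromorphic function on $W$ with at most a simple pole along $Q$. Such a function pulls back to a smooth first integral $f$ on $SM$ with $f_j=0$ for $j\le-2$, and $f_{-1}$ represents the given section.

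By Lemma \ref{l:iso}(i), the function $bVf$ has zero integral along every orbit. Since $f$ is constant on orbits,
\[
i\sum_jt_j=\langle bVf,f\rangle=0 .
\]
By \eqref{e:flip},
\[
2i\sum_j(-1)^jt_j=\langle Ff^-,f\rangle=-\langle f^-,Ff\rangle=0 .
\]
Combining the two identities, we obtain
\begin{equation}\label{e:even}
t_2+t_4+t_6+\dots=0 .
\end{equation}

Let $U_0$ be a component of $\{b>0\}$. As $b\ge0$, identity \eqref{e:even} shows that $f_j=0$ over $U_0$ for all even $j\ge2$. By \eqref{e:modes}, the same holds for all odd $j\ge3$. So over $U_0$ the real and imaginary parts of $f$ are first integrals of the form $a(x)+g(\xi(x),v)$. For such a function, the parts of the equation $F(a+g(\xi,v))=0$ which are even and odd in $v$ say that $\xi$ is a Killing field and that $\iota_\xi(b\mu)$ is exact. In particular $\xi$ preserves $K$ and $b$.

The restrictions of the functions $f_{-1}$ to $U_0$ form a complex space of dimension three. They lie in the complex span of the components of degree $-1$ of the functions $g(\xi,v)$. Hence the fields $\xi$ span a real space of dimension at least three. At most a one-dimensional space of Killing fields vanishes at a given point, so the fields $\xi$ span every tangent plane of $U_0$. Thus $K$ and $b$ are constant on $U_0$. Since $b$ is continuous, $U_0=M$.
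\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one} for $M=\T^2$]
Now $W$ carries a non-zero closed holomorphic one-form. It is not exact, so by Lemma \ref{l:W} its restriction to $Q$ is non-zero, and hence nowhere zero. A primitive gives a first integral $f=\sum_{j\ge0}f_j$ over the universal cover of $M$. The forms $\diff f$ and $\diff f_0$ and the function $h:=f-f_0$ descend to $SM$. The function $a:=Xf_0=\eta_+f_0$ has degree one and no zeros, and
\[
\diff f_0=a(\alpha+i\beta),\qquad\eta_-a=0,\qquad Fh=-a .
\]
Equation \eqref{e:modes} with $j=0$ shows that $f_1/a$ is a holomorphic function on $M$, hence a constant $c$. For $j=1$, it becomes
\begin{equation}\label{e:j1}
1+\eta_-(f_2/a)+icb=0 .
\end{equation}
Integrating over $SM$, we find $c=i/b_\av$. Put $E:=\langle a,a\rangle/b_\av$, so that $\langle a,h\rangle=\langle h^-,a\rangle=-iE$. By \eqref{e:flip},
\begin{equation}\label{e:alt}
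2i\sum_j(-1)^jt_j=\langle a+Fh^-,h\rangle=\langle a,h\rangle+\langle h^-,a\rangle=-2iE .
\end{equation}

We now use the equality of the lengths. Choose $\theta$ with $\diff\theta=K\mu$, so that $\psi':=\psi+\pi^*\theta$ is closed. The form $\psi'-b_\av\alpha$ has the same integral over all orbits. This integral is zero, because $(\psi'-b_\av\alpha)(F)$ has zero mean on $SM$. Since $\diff f\wedge\diff\bar f$ is pulled back from $P$, we get
\[
b_\av\int\alpha\wedge\diff f\wedge\diff\bar f=\int\psi'\wedge\diff f\wedge\diff\bar f=\int\psi'\wedge\diff f_0\wedge\diff\bar f_0=-2i\langle a,a\rangle .
\]
On the other hand, $\diff f\wedge\diff\bar f=\diff f_0\wedge\diff\bar f_0+\diff\tau$ with $\tau=h\,\diff\bar f-\bar h\,\diff f_0$. Using Stokes' theorem, $\diff\alpha=-\iota_X\vol$ and $Xf=-bVh$, we obtain
\[
\int\alpha\wedge\diff f\wedge\diff\bar f=-\int\tau(X)\,\vol=\langle h,bVh\rangle+\langle a,h\rangle=-i\sum_jt_j-iE .
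\]
Hence $\sum_jt_j=E$. Together with \eqref{e:alt}, this gives \eqref{e:even} again.

Thus $f_2$ and $f_4$ vanish over $\{b>0\}$. By \eqref{e:j1}, $b=b_\av$ on this set, and so $b$ is constant on $M$. Equation \eqref{e:modes} with $j=3$ gives $f_3=0$, and then with $j=2$ it gives $\eta_+a=0$. Therefore $Xa=Ha=0$, and $iKa=[X,H]a=0$. So $g$ is flat.
\end{proof}

\section{Isochronous systems in higher genus}\label{s:b}

Let $(g,b)$ be isochronous with $b>0$, and put $\omega:=2\pi/L$. We denote by $[f]$ the mean of a function $f$ along an orbit, and regard it as a function on $SM$.

\begin{lem}\label{l:affine}
On every orbit, $[\KK]\le\omega^2[b]^2/[b^{2/3}]^3$. If $b$ is constant and equality holds, then $\KK$ is constant along the orbit.
\end{lem}
\begin{proof}
Write a pair of solutions of \eqref{e:jac} with Wronskian one as $Y=Re^{i\tau}$. Then $R^2\dot\tau=1$ and $\ddot R+\KK R=R^{-3}$. By Lemma \ref{l:iso}(i), the plane curve $\Gamma$ with $\dot\Gamma=bY$ is closed. By Lemma \ref{l:gauss}, its tangent angle $\tau$ increases by $2\pi$. So $\Gamma$ is convex, with radius of curvature $bR/\dot\tau$. Let $A$ be the area it encloses. Since $\det(\dot\Gamma,\ddot\Gamma)=b^2$, Blaschke's affine isoperimetric inequality \cite{Bla} reads
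\begin{equation}\label{e:bla}
\big(L[b^{2/3}]\big)^3\le8\pi^2A,
\end{equation}
with equality only for ellipses.

On $2\pi$-periodic functions of $\tau$, the mixed area $S(f,h)=\frac12\int(fh-f_\tau h_\tau)\,\diff\tau$ has exactly one positive direction. If $s$ is the support function of $\Gamma$, then $S(s,s)=A>0$. Hence Minkowski's inequality $S(s,f)^2\ge A\,S(f,f)$ holds for all $f$. As $s+s_{\tau\tau}$ is the radius of curvature, for $f=1/R$ we find
\[
2S(s,f)=L[b],\qquad 2S(f,f)=\int_0^L\big(R^{-4}-R^{-2}\dot R^2\big)\,\diff t=L[\KK].
\]
Thus $2A[\KK]\le L[b]^2$, and \eqref{e:bla} gives the inequality.

In the equality case $\Gamma$ is an ellipse. If $b$ is constant, then $t$ is proportional to the affine arc-length, and $\dddot\Gamma+\KK\dot\Gamma=0$. So $\KK$ is a constant multiple of the affine curvature of an ellipse, which is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}(b)]
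By Lemma \ref{l:iso}(ii), $\omega^2=b_\av^2+K_\av<b_\av^2$. Let $\mathcal V:=[b^2]-[b]^2\geq0$. Since $Hb$ has zero mean,
\begin{equation}\label{e:var}
\int_{SM}\big([\KK]-\omega^2\big)\vol=\int_{SM}(b-b_\av)^2\,\vol=\int_{SM}\big(\mathcal V+([b]-b_\av)^2\big)\vol .
\end{equation}

Suppose first that $K\le0$. H\"older's inequality $[b]^4\le[b^{2/3}]^3[b^2]$ and Lemma \ref{l:affine} give
\[
[\KK]-\omega^2\le\omega^2[b]^{-2}\,\mathcal V .
\]
The orbits lift to closed curves in the universal cover of $M$. In a complete, simply connected surface with $K\le0$, a closed curve has total absolute curvature at least $2\pi$ \cite{Tsu}. Hence $[b]\ge\omega$. Now \eqref{e:var} shows first that $[b]\equiv b_\av>\omega$, and then that $\mathcal V\equiv0$. So $b$ is constant.

Suppose next that $\max b\le\frac43\min b$. Along an orbit, $x=b/[b]$ takes values in $[\frac34,\frac43]$. On this interval Taylor's formula gives $x^{2/3}\ge1+\frac23(x-1)-\frac16(x-1)^2$. Setting $\delta=\mathcal V/[b]^2\le\frac19$, we get
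\[
[x^{2/3}]^{-3}\le(1-\tfrac\delta6)^{-3}\le(1-\tfrac\delta2)^{-1}\le1+\tfrac9{17}\delta .
\]
As $\omega<b_\av\le\frac43[b]$, Lemma \ref{l:affine} yields $[\KK]-\omega^2\le\frac{16}{17}\mathcal V$. Again \eqref{e:var} forces $b$ to be constant.

In both cases, Lemma \ref{l:affine} now reads $[\KK]\le\omega^2$, and by \eqref{e:var} equality holds on every orbit. Therefore $K+b^2=\KK\equiv\omega^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:one}]
By Lemma \ref{l:osc}, for small $\epsilon$ and up to a change of sign, $b$ is positive and $\max b\le\frac43\min b$. Theorem \ref{t:one} then applies to $(g,\epsilon^{-1}b)$ in every genus.
\end{proof}

\end{document}
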